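\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newenvironment{stmt}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]
  {\par\noindent\textbf{#1.}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{\Large\textbf{Blow-up Limits of Mean Convex Flow\\
by the Maximum Principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of White and Sheng--Wang that a
mean convex flow of closed embedded hypersurfaces in $\R^{n+1}$ is
$\kappa$-noncollapsing, and that its blow-up sequences sub-converge
smoothly to convex ancient solutions. The new step is an interior
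bound for the mean curvature $H$ whose hypothesis involves the normal
only on one level set of $H$. It is proved with a single barrier. With
it, no integral estimate, monotonicity formula or $\eps$-regularity
theorem is needed.
\end{abstract}

\section{Introduction}

The subject of this paper is the shape of a mean convex flow near its
first singular time. By a \emph{mean convex flow} we mean a smooth
mean curvature flow of closed embedded hypersurfaces $F_t=\p U_t$ in
$\R^{n+1}$, $n\ge2$, with $U_t$ bounded and with positive mean
curvature $H$. Our aim is an elementary proof of the three theorems of
Sheng and Wang \cite{SW}. The terms are explained in \S3.

\begin{stmt}{Theorem 1.1}
Let $\F=\{F_t\}_{t\in[0,T)}$ be a mean convex flow with first singular
time $T$. Every blow-up sequence of $\F$ has a subsequence which
converges locally smoothly to a convex solution
$\F'=\{F'_t\}_{t\in(-\infty,T')}$, where $0\le T'\le+\infty$. If the
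sequence is normalized, the convergence includes the time $t=0$.
\end{stmt}

The base points and the scales of the blow-up are arbitrary, and the
convergence has multiplicity one. The second theorem provides tangent
balls whose radius is comparable to $1/H$.

\begin{stmt}{Theorem 1.2}
There is $\kappa\in(0,1]$, depending only on $F_0$, such that at every
point of $\F$ there are an inner and an outer ball of radius
$\kappa/H$. In particular $\F$ is $\kappa$-noncollapsing on $[0,T)$.
\end{stmt}

In the limit the constant no longer depends on $F_0$.

\begin{stmt}{Theorem 1.3}
Every normalized limit flow has $H>0$ everywhere and is
$1$-noncollapsing.
\end{stmt}

The local Harnack inequality of \cite{SW} follows at once.

\begin{stmt}{Corollary 1.1}
For each $R>0$ there is $C=C(R,F_0)$ such that
$C^{-1}\le H(q)/H(p)\le C$ whenever $p,q\in\F$, $H(p)\ge C$ and
$q\in Q_{R/H(p)}(p)$.
\end{stmt}

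The convexity and noncollapsing of limit flows were discovered by
White \cite{W1,W2}, who used geometric measure theory. The proof of
Sheng and Wang rests on the convexity estimate of Huisken and
Sinestrari \cite{HS}. That estimate is obtained from $L^p$ bounds, the
Michael--Simon inequality and Stampacchia iteration; see \cite{C} for
a recent local version. Andrews \cite{A} proved Theorem 1.2 by the
maximum principle. Theorem 1.3 appears in \cite{SW} with a constant
$\kappa^*(n)$, and the value $1$ is due to Brendle \cite{B}.

The shortest proof of Theorem 1.1 that we know is that of Haslhofer
and Kleiner \cite{HK}, whose theory also covers weak solutions. It
starts from Andrews' theorem and has three steps.
\begin{itemize}
\item[(a)] A local curvature estimate. Hausdorff closeness to a
half-space is improved to smooth closeness by one-sided area
minimization, Huisken's monotonicity formula \cite{H2} and White's
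local regularity theorem \cite{W3}.
\item[(b)] The convexity estimate, from (a) and the strong maximum
principle.
\item[(c)] A curvature bound at bounded distance. This is a further
contradiction argument, in the manner of Perelman, at the largest
radius up to which the curvature stays bounded. It uses the strong
maximum principle again and has to allow for several components.
\end{itemize}

We keep Andrews' theorem and step (b). The three tools in (a), and the
contradiction argument in (c), are replaced by one estimate,
Lemma 5.1. It says that
\begin{equation}
\lan\nu,e\ran\ge\theta>0\ \text{ on }\ \{H=\Lambda\}\cap\overline Q_1
\quad\Longrightarrow\quad H(0,0)\le 16\,\theta^{-3}\Lambda ,
\end{equation}
where $\nu$ is the normal, $e$ is a unit vector and
$\Lambda=\Lambda(n,\theta)$. Its closest relatives are the curvature
estimates of Ecker and Huisken \cite{EH} for graphs and of Brendle and
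Huisken \cite{BH} for radial graphs. Those require a condition on the
normal at all points, including points of uncontrolled curvature,
where it is hard to verify. In (1.1) the condition is needed only
where Theorem 1.2 gives tangent balls of a definite size, and there it
can be checked by elementary geometry. To our knowledge (1.1) is new.
The other arguments are adapted from earlier work, and are credited
where they occur. All of them are proved here from the standard facts
listed in \S2.

After these facts and the terminology of \S3, we prove the
noncollapsing in \S4 and the estimate (1.1) in \S5. Convexity is
treated in \S6, and the theorems are deduced in \S7.

\section{Preliminaries}

Let $\nu$ be the outward unit normal and $A=d\nu$ the Weingarten map,
with eigenvalues $\lambda_1\le\dots\le\lambda_n$. The flow is
$\p_tx=-H\nu$. Writing $\Box=\p_t-\Delta$, we have \cite{H1,EH}
\begin{equation}
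\Box x=0,\qquad \Box\nu=|A|^2\nu,\qquad \Box A=|A|^2A,\qquad
\Box H=|A|^2H .
\end{equation}
Put
\[
r=\frac1H,\qquad L=\Box+\frac2r\lan\nabla r,\nabla\,\cdot\,\ran .
\]
The quotient rule gives $L(rf)=r(\Box f-|A|^2f)$. Since
$|A|^2\ge H^2/n$, it follows that
\begin{equation}
L(r\nu)=0,\qquad Lr=-|A|^2r\le-\frac1{nr},\qquad
L(r^2)\le-2|\nabla r|^2 .
\end{equation}
Likewise $L(rA)=0$, so $L|rA|^2\le0$ and $\max_{F_t}|A|/H$ is
nonincreasing. We use three more standard facts.

\smallskip
\emph{Comparison.} We have $\overline U_t\subset U_s$ for $s<t$. If
$\B_d(y)\subset U_s$, then $U_t$ contains the concentric ball of
radius $\sqrt{d^2-2n(t-s)}$, as long as this is positive.

\smallskip
\emph{Strong maximum principle} (see \cite{D}). A backward
neighborhood of $(x_0,t_0)$ is a set $W\times(t_0-\sigma,t_0]$, where
$W$ is a connected open neighborhood of $x_0$ in the parameter
manifold. Let $v\ge0$ be continuous on such a set, with
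$v(x_0,t_0)=0$. Suppose that $\Box v\ge0$ in the viscosity sense: if a
smooth function $\varphi$ equals $v$ at a point and $\varphi\le v$ in
a backward neighborhood of it, then $\Box\varphi\ge0$ at that point.
Then $v\equiv0$.

\smallskip
\emph{Compactness.} Let $\Omega\subset\R^{n+1}$ be open and let $I$ be
an interval which is open on the left. Suppose that on each compact
subset of $\Omega\times I$ the flows $\F^k$, for large $k$, are
defined and have inner and outer balls (see \S3) of a radius
independent of $k$. Then a subsequence converges smoothly on compact
subsets, with multiplicity one, to a possibly empty flow
$F'_t=\Omega\cap\p U'_t$. Each compact subset of $U'_t$ lies in
$U^k_t$ for large $k$. Indeed, the balls bound the speed, and make the
flow a single graph with bounded gradient and Hessian in parabolic
neighborhoods of uniform size. Interior estimates for the graph
equation then bound all derivatives \cite{EH}.

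\section{Terminology and notation}

We write $\B_\rho(x)$ for an open ball in $\R^{n+1}$, and
$Q_\rho(x,t)=\B_\rho(x)\times(t-\rho^2,t]$. The center is omitted when
it is the origin. By $(x,t)\in\F$ we mean $x\in F_t$.

\smallskip
\emph{Inner and outer balls.} The flow has an inner ball of radius
$\rho$ at $(x,t)$ if $\B_\rho(x-\rho\nu)\subset U_t$. This forces
$H(x,t)\le n/\rho$. It has an outer ball of radius $\rho$ if
$\B_\rho(x+\rho\nu)\cap\overline U_t=\emptyset$. Both properties pass
to smaller radii. The flow is \emph{$\kappa$-noncollapsing} if it has
an inner ball of radius $\kappa/H$ at every point.

\smallskip
\emph{Blow-up sequence.} Let $(x_k,t_k)\in\F$ with $t_k\to T$, and let
$a_k\to\infty$. (Only $\inf t_k>0$ will be used.) The blow-up sequence
$\F^k=\{F^k_t=\p U^k_t\}$ consists of the images of $\F$ under
\[
(x,t)\mapsto\big(a_k(x-x_k),\,a_k^2(t-t_k)\big).
\]
Thus $0\in F^k_0$, and $\F^k$ is defined for
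$-a_k^2t_k\le t<T_k:=a_k^2(T-t_k)$. The sequence is \emph{normalized}
if $a_k=H(x_k,t_k)$.

\smallskip
\emph{Limit flow.} This is a limit $\F'=\{F'_t=\p U'_t\}$ of a blow-up
sequence under \emph{locally smooth} convergence, that is, smooth
convergence on compact subsets of $\R^{n+1}\times I$, where $I$ is the
time interval of $\F'$. It is \emph{convex} if every $U'_t$ is convex,
and \emph{normalized} if the sequence is.

\section{Noncollapsing}

For a smooth nowhere vanishing function $f$ on a flow, put $p=\nu/f$
and
\[
Z_f(x,y,t)=\tfrac12|y-x|^2+\lan y-x,\,p(x,t)\ran,\qquad x,y\in F_t .
\]
Then $Z_f\ge0$ says that $y$ is outside the open ball of radius
$1/|f|$ with center $z=x-p$. Let $e_i$ be an orthonormal principal
frame at $x$.

\begin{stmt}{Lemma 4.1}
Suppose that $Z_f=0$ at $(x,y,t)$, where $w=y-x\ne0$, and that
$Z_f\ge0$ nearby at times $\le t$. Let $w_i=\lan w,e_i\ran$ and
$c_i=1-\lambda_i/f$. Then at $(x,t)$,
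\begin{equation}
\frac{\nabla_if}{f}=\frac{2c_iw_i}{|w|^2},\qquad
\frac{\Box f-|A|^2f}{f}\le-\frac8{|w|^4}\sum_ic_iw_i^2 .
\end{equation}
\end{stmt}

\begin{pf}
Put $g_i=\nabla_if/f$ and $J=(\Box f-|A|^2f)/f$. Then
\begin{equation}
\nabla_iz=e_i-\nabla_ip=c_ie_i+g_ip,\qquad
\Box p=-Jp+2\sum g_i\nabla_ip .
\end{equation}
The vanishing of $Z_f$ and of its $x$-derivatives gives
$\lan w,p\ran=-\frac12|w|^2$ and $\lan w,\nabla_iz\ran=0$. This yields
the first formula, and also $\lan w,\nabla_ip\ran=w_i$.

The sphere about $z$ through $x$ is tangent to $F_t$ at both $x$ and
$y$. So if $S$ is the reflection in $w^\perp$, the vectors $Se_i$ form
an orthonormal tangent frame at $y$. Since $S$ fixes $\nabla_iz$, the
mixed derivative of $Z_f$ in the directions $e_i$ at $x$ and $Se_i$ at
$y$ equals
\[
-\lan Se_i,\nabla_iz\ran=-\lan e_i,\nabla_iz\ran=-c_i .
\]
Let $\Box_x$ and $\Box_y$ act on the quantities evaluated at $x$ and
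at $y$ respectively. By (2.1) and (4.2),
\[
\Box_yZ_f=-n,\qquad
\Box_xZ_f=-n+\frac{2H}f+\frac12J|w|^2+2\sum g_iw_i .
\]
Now $\p_tZ_f\le0$, and the second derivatives of $Z_f$ in the
directions $(e_i,Se_i)$ are nonnegative. As $\sum c_i=n-H/f$, we get
\[
0\ge\Box_xZ_f+\Box_yZ_f+2\sum c_i=\tfrac12J|w|^2+2\sum g_iw_i .
\]
Substituting the value of $g_i$ completes the proof.
\end{pf}

\begin{stmt}{Lemma 4.2}
Choose $K\ge1$ so large that at $t=0$ we have $|A|<KH$, and
$Z_{\pm KH}>0$ for $x\ne y$. Then $Z_{\pm KH}\ge0$ for all $t<T$.
\end{stmt}

\begin{pf}
Let $f=\pm Ke^{\eps t}H$ with $\eps>0$. By \S2 the inequality $|A|<KH$
is preserved, so all $c_i>0$. By Taylor's formula, $Z_f>0$ for
distinct nearby points, uniformly on compact time intervals. So if
$Z_f$ becomes negative, it has a first zero with $x\ne y$, at a
positive time. There (4.1) gives $\eps\le0$, which is false. Now let
$\eps\to0$.
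\end{pf}

Such a $K$ exists because $F_0$ is compact and embedded with $H>0$.
This proves Theorem 1.2 with $\kappa=1/K$. Its conclusion is invariant
under dilation, so it holds for every $\F^k$. The argument is that of
Andrews \cite{A}, and (4.1) is known from \cite{ALM,B,AL}. We have
only arranged the computation around the center $z$.

\section{Curvature estimate}

The next lemma is the main point of the paper. It uses nothing but
(2.2).

\begin{stmt}{Lemma 5.1}
For each $\theta\in(0,1]$ there is $\Lambda=\Lambda(n,\theta)\ge4$
with the following property. Let $(x_0,t_0)$ be a point of a mean
convex flow defined on $[t_0-\rho^2,t_0]$, and let $e$ be a unit
vector. Suppose that $\lan\nu,e\ran\ge\theta$ at all points of the
flow in $\overline Q_\rho(x_0,t_0)$ at which $H=\Lambda/\rho$. Then
$H(x_0,t_0)\le16\,\theta^{-3}\Lambda/\rho$.
\end{stmt}

\begin{pf}
We may assume that $(x_0,t_0)=(0,0)$ and $\rho=1$. Let
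$\delta=1/\Lambda\le\theta/4$, to be fixed below. The letter $C$
denotes constants depending only on $n$. On the compact set
\[
D=\{(x,t)\in\F:\ t\le0,\ \ |x|^2-t\le1,\ \ r\le\delta\}
\]
we compare the functions
\[
\Phi=\frac\theta2\,r+r^2-\lan r\nu,e\ran,\qquad
b=\delta\psi^3,\quad\text{where }\ \psi=3(|x|^2-t)-\frac\theta2 .
\]
On $D$ we have $-\theta/2\le\psi\le3$ and, using (2.2),
\begin{equation}
|\Phi|\le2r,\qquad L\Phi\le-\frac\theta{2nr}-2|\nabla r|^2 .
\end{equation}

\emph{Claim}: $\Phi<b$ on $D$.

Where $|x|^2-t=1$, we have $\Phi\le2\delta<b$. Where $r=\delta$, the
hypothesis gives $\Phi\le-\theta\delta/4<-\theta^3\delta/8\le b$. So
if the claim fails, an earliest point of $D$ with $\Phi\ge b$ has a
backward neighborhood contained in $D$. At this point $\Phi=b$ and
$L\Phi\ge Lb$.

Since $\Box\psi=-3(2n+1)$ and $|\nabla\psi|\le6$, we have
$\Box b\ge-C\delta$. At the point of contact we also have
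\begin{equation}
|\nabla b|^2\le C\delta^2\psi^4\le C\delta|b|=C\delta|\Phi|
\le C\delta r .
\end{equation}
As $r\le1$, it follows that
\[
Lb\ge-C\delta-2|\nabla r|^2-\frac{|\nabla b|^2}{2r^2}
\ge-\frac{C\delta}r-2|\nabla r|^2 .
\]
Fix $\delta$ so that $C\delta<\theta/(2n)$. Then $Lb>L\Phi$ by (5.1),
a contradiction. The claim follows.

At $(0,0)$, either $r>\delta$, or $-2r\le\Phi<b=-\theta^3\delta/8$. In
both cases $r>\theta^3\delta/16$.
\end{pf}

The barrier is a cube because it has to change sign while its gradient
obeys (5.2). That bound lets the two good terms in (5.1) absorb the
unbounded drift of $L$.

As a first application we obtain the local curvature estimate of
\cite{HK}.

\begin{stmt}{Lemma 5.2}
There is $\eps_0=\eps_0(n,\kappa)>0$ with the following property. If a
mean convex flow on $[-2,0]$ has inner and outer balls of radius
$\kappa/H$ everywhere, $0\in F_0$ and $H(0,0)\le\eps_0$, then
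$H\le C(n)$ in $Q_1$.
\end{stmt}

\begin{pf}
Let $e=\nu(0,0)$, $\ell=\kappa/(2\eps_0)$ and $t\in[-2,0]$. Then
$\B_{2\ell}(-2\ell e)\subset U_0\subset U_t$. Let $q$ be a point of
$F_t$ nearest to $-\ell e$, at distance $d\ge\ell$. Since
$0\notin U_0$, comparison gives $d^2\le\ell^2+4n$. Also
$|q+2\ell e|\ge2\ell$. These two inequalities read
\[
|q|^2+2\ell\lan q,e\ran\le4n,\qquad |q|^2+4\ell\lan q,e\ran\ge0 ,
\]
so $|q|^2\le8n$ and $|\lan q,e\ran|\le2n/\ell$. At $q$ we have
$\nu=(q+\ell e)/d$ and $H\le n/\ell$, so there are inner and outer
balls of radius $\kappa\ell/n$. As $\ell\to\infty$, they converge to
the half-spaces $\{\lan x,e\ran<0\}$ and $\{\lan x,e\ran>0\}$,
uniformly in $t$ and in the flow. Hence, given $\eta>0$, we can choose
$\eps_0$ so that
\begin{equation}
\B_3\cap\{\lan x,e\ran<-\eta\}\subset U_t,\qquad
\B_3\cap F_t\subset\{\lan x,e\ran\le\eta\}.
\end{equation}

Take $\Lambda=\Lambda(n,\frac12)$, $\varrho=\kappa/\Lambda\le\frac14$
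and $\eta=\varrho/4$. Let $x\in F_t$ with $|x|\le2$ and $H=\Lambda$.
The point $x+\varrho\nu-\varrho e$ lies in $\B_3$ and on the boundary
of the outer ball at $x$, so it is not in $U_t$. By (5.3),
$-\eta\le\eta+\varrho\lan\nu,e\ran-\varrho$, that is,
$\lan\nu,e\ran\ge\frac12$. Now apply Lemma 5.1, with $\rho=1$, at each
point of the flow in $Q_1$.
\end{pf}

The proof of (5.3) is a version of the sphere comparison with which
the proof of the half-space theorem in \cite{HK} begins.

\section{Convexity of limit flow}

We first recover the convexity estimate of \cite{HS}. We then turn it
into the information on normals that Lemma 5.1 requires.

\begin{stmt}{Lemma 6.1}
For each $\eta>0$ there is $C_\eta$ such that
$\lambda_1\ge-\eta H-C_\eta$ on $\F$.
\end{stmt}

\begin{pf}
Suppose not. Since $|A|\le KH$, the number
$\beta=\lim_{h\to\infty}\sup_{\{H\ge h\}}(-\lambda_1/H)$ is then
positive and finite. Choose points with $H\to\infty$ and
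$-\lambda_1/H\to\beta$, and blow up at them so that $H(0,0)=\eps_0$.
By Lemma 5.2, Theorem 1.2 and compactness, a subsequence converges
smoothly in $Q_1$. In the limit take a backward neighborhood of the
origin on which $H>0$. There the tensor $P=A+\beta H\,\mathrm{Id}$
satisfies $P\ge0$ and $\Box P=|A|^2P$. Its least eigenvalue $m$
vanishes at the origin.

At any point, extend an eigenvector $V$ for $m$ by radial parallel
transport, and keep it constant in time. The function
$\lan PV,V\ran/|V|^2$ touches $m$ from above, and applying $\Box$ to
it at that point gives $|A|^2m\ge0$. Thus $\Box m\ge0$ in the
viscosity sense, and so $m\equiv0$.

Pass to an open set where $\ker P$ has constant dimension, and let $V$
be any smooth local unit section of $\ker P$. Since
$(\nabla_iP)V=-P\nabla_iV$,
\[
0=\lan\Box(PV),V\ran=-2\sum\lan(\nabla_iP)V,\nabla_iV\ran
=2\sum\lan P\nabla_iV,\nabla_iV\ran .
\]
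Hence $\ker P$ is parallel, and so it is invariant under the curvature
tensor $\mathrm{Rm}$. A unit eigenvector $e_n$ for $\lambda_n>0$ is
orthogonal to $\ker P$. The Gauss equation now gives
$\lambda_1\lambda_n=\lan\mathrm{Rm}(e_n,V)V,e_n\ran=0$. This is
impossible, as $\lambda_1=-\beta H<0$.
\end{pf}

This argument is White's \cite{W2}, in the form given in \cite{HK}.
The splitting of $\ker P$ is Hamilton's \cite{Ha}.

In the next two lemmas $\F^k$ is any blow-up sequence.

\begin{stmt}{Lemma 6.2}
Given $\delta,R>0$, the following holds for all large $k$ and all $t$.
If $|y_0|,|y_1|\le R$ and $\B_\delta(y_0),\B_\delta(y_1)\subset U^k_t$,
then the segment from $y_0$ to $y_1$ lies in $U^k_t$.
\end{stmt}

\begin{pf}
Write the segment as $\gamma(s)=\frac12(y_0+y_1)+sv$, $|s|\le1$, where
$|v|\le R$. Let $g(s)=\delta(1+s^2)/4$, and let $E$ be the union of
the closed balls $\overline\B_{g(s)}(\gamma(s))$. The base points
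$x_k$ stay a positive distance inside $F_0$. So for large $k$ the
initial domain of $\F^k$ contains $\B_{R+\delta}\supset E$.

If the conclusion fails, there is a first time $t'\le t$ at which
$F^k_{t'}$ meets $E$, say at $x\in\p\B_{g(s)}(\gamma(s))$. Here
$|s|<1$, because $g<\delta$ and $U^k_t\subset U^k_{t'}$. This ball is
an inner ball at $x$, so $x-\gamma(s)=g\nu$ and $H\le4n/\delta$.

The function $\frac12|X-\gamma(\sigma)|^2-\frac12g(\sigma)^2$ on
$F^k_{t'}\times[-1,1]$ has a minimum at $(x,s)$. Differentiating in
$\sigma$ gives $\lan v,\nu\ran=-g'$. Let $\xi$ be the tangential part
of $v$, so that $|\xi-v|^2=g'^2$. The second derivative in the
direction $(\xi,1)$ is
\[
0\le|\xi-v|^2-g\lan A\xi,\xi\ran-g'^2-gg''
=-g\big(\lan A\xi,\xi\ran+\delta/2\big).
\]
Hence $\lambda_1\le-\delta/(2R^2)$. But Lemma 6.1, rescaled, gives
$\lambda_1\ge-4n\eta/\delta-C_\eta/a_k$. Taking $\eta$ small and then
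$k$ large, we reach a contradiction.
\end{pf}

Touching the flow from inside by a thin neck is an idea of White
\cite{W2}. It is combined with the convexity estimate in
\cite[Lemma 4.1]{SW}.

\begin{stmt}{Lemma 6.3}
Given $\delta,R,N>0$, the following holds for all large $k$ and all
$t$. If $\B_\delta(y)\subset U^k_t$, $x\in F^k_t$, $|x|,|y|\le R$ and
$H(x,t)\le N$, then
\begin{equation}
\lan x-y,\nu(x,t)\ran\ge\delta/2 .
\end{equation}
\end{stmt}

\begin{pf}
There are inner and outer balls of radius $\varrho=\kappa/N$ at $x$.
If (6.1) fails, the point $y_0=y+\frac34\delta\nu$ satisfies
$\lan y_0-x,\nu\ran>\delta/4$. For $0<s<1$ we then have
\[
\big|x+s(y_0-x)-(x+\varrho\nu)\big|^2
\le\varrho^2-\tfrac12s\varrho\delta+s^2(2R+\delta)^2 .
\]
Fix $s$, and then $0<\sigma<\min\{\varrho,\delta/4\}$, both depending
only on $\delta,R,\varrho$, so that the right side is at most
$(\varrho-\sigma)^2$. The balls of radius $\sigma$ about $y_0$ and
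$y_1=x-\sigma\nu$ lie in $U^k_t$. But $y_1+s(y_0-y_1)$ is at distance
$(1-s)\sigma$ from $x+s(y_0-x)$, so it lies in the outer ball. For
large $k$ this contradicts Lemma 6.2.
\end{pf}

\section{Proof of Theorems 1.1--1.3}

Theorem 1.2 was proved in \S4.

\medskip
\begin{pf}[Proof of Theorem 1.1]
\emph{Step 1. If $\tau<T_k$ and $U^k_\tau$ contains a fixed ball
$\B_\delta(y)$ for all large $k$, then $H$ is uniformly bounded on
each compact subset of $\R^{n+1}\times(-\infty,\tau]$ for large $k$.}

Let $(x_0,t_0)\in\F^k$ with $|x_0|\le R$ and $-R^2\le t_0\le\tau$. Put
\[
e=\frac{x_0-y}{|x_0-y|},\qquad \rho=\frac\delta4,\qquad
\theta=\frac{\delta}{4(R+|y|)},\qquad \Lambda=\Lambda(n,\theta).
\]
Note that $\delta\le|x_0-y|\le R+|y|$, and that
$\B_\delta(y)\subset U^k_t$ for $t\le\tau$. For large $k$, Lemma 6.3
applies at every point of $\F^k$ in $\overline Q_\rho(x_0,t_0)$ at
which $H=\Lambda/\rho$. It gives
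$\lan x_0-y,\nu\ran\ge\delta/2-\rho=\delta/4$, hence
$\lan\nu,e\ran\ge\theta$. By Lemma 5.1,
$H(x_0,t_0)\le16\,\theta^{-3}\Lambda/\rho$.

\smallskip
\emph{Step 2. For each $\tau<0$, some fixed ball lies in $U^k_\tau$
for infinitely many $k$.}

Since $0\in F^k_0$, comparison gives
\begin{equation}
0\in U^k_t,\qquad \operatorname{dist}(0,F^k_t)\le\sqrt{2n|t|}
\qquad\text{for }t<0 .
\end{equation}
Fix $c>\sqrt{2n/|\tau|}$, and minimize $|x|+ct$ over the points of
$\F^k$ with $\tau\le t\le0$. By (7.1) the minimum is negative. So it
is attained at a point with $t<0$ and $0<|x|<c|\tau|$. There
$\nu=x/|x|$, and the forward time derivative gives $c-H\ge0$. By
Theorem 1.2, $U^k_\tau\supset U^k_t$ contains a ball of radius
$\kappa/c$ at bounded distance from the origin. The centers
sub-converge, which proves the assertion.

\smallskip
\emph{Step 3. Convergence.}

Consider the countably many statements ``$\tau<T_k$ and
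$B\subset U^k_\tau$'', where $\tau$ is rational and $B$ is a ball with
rational center and radius. Pass to a diagonal subsequence along which
each of them is eventually true or eventually false. Let $T'$ be the
supremum of the $\tau$ occurring in the eventually true ones. Step 2,
applied to this subsequence, shows that $T'\ge0$.

By Step 1, Theorem 1.2 and compactness, a further subsequence
converges locally smoothly on $(-\infty,T')$ to a flow
$F'_t=\p U'_t$. For $t<0$ the slice $F'_t$ is nonempty by (7.1). For
$0\le t<T'$ it is nonempty because $U^k_t$ contains a fixed ball and
omits the origin. If the sequence is normalized, then $\F^k$ has an
inner ball of radius $\kappa$ at $(0,0)$. So Step 1 also applies with
$\tau=0$, and the convergence includes $t=0$.

\smallskip
\emph{Step 4. Convexity.}

Passing to the limit in (6.1), we get $\lan x-y,\nu(x,t)\ran>0$ for
all $x\in F'_t$ and $y\in U'_t$. So no point $x$ of $F'_t$ lies on a
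segment with both ends in $U'_t$. Hence $U'_t$ is convex.
\end{pf}

\noindent\textbf{Remark 7.1.} The time $T'$ is maximal. By Theorem 1.2,
a nonempty smooth limit at a later time would put a fixed ball in
$U^k_\tau$ for some rational $\tau>T'$ and infinitely many $k$.

\medskip
\begin{pf}[Proof of Theorem 1.3]
Suppose that $H=0$ at a point of a limit flow, at time $t$. The balls
of Theorem 1.2 become half-spaces in the limit, so $U'_t$ is a
half-space. The earlier domains are proper convex subsets of
$\R^{n+1}$ containing $U'_t$, so they are half-spaces too. The later
ones equal $U'_t$, by comparison with large spheres. Thus $H\equiv0$.
It follows that a normalized limit flow has $H>0$ everywhere.

The reciprocal of the radius of the largest inner ball at $(x,t)$ is
\[
\mu(x,t)=\sup_{y\in F_t\setminus\{x\}}
\frac{2\lan x-y,\nu(x,t)\ran}{|x-y|^2}\ \ge\lambda_n .
\]
The quotient is at most $2/|x-y|$, and for $y$ near $x$ it equals a
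normal curvature at $x$ up to $O(|x-y|)$. Hence, where $H>0$, $\mu$ is
continuous in $(x,t)$ and under locally smooth convergence, and the
supremum is attained if $\mu>\lambda_n$. It therefore suffices to show
that on $\F$ the number
\[
\beta=\lim_{h\to\infty}\ \sup_{\{H\ge h\}}\frac\mu H\ \le\frac1\kappa
\]
is at most $1$.

Suppose that $\beta>1$. By Theorem 1.1 there is a convex normalized
limit flow with $\mu\le\beta H$, and with equality at $(0,0)$. Near
this point $\mu>H\ge\lambda_n$. If a smooth $f$ touches $\mu$ from
above there, Lemma 4.1 applies with all $c_i>0$ and gives
$\Box f\le|A|^2f$. So $v=\beta H-\mu$ satisfies $\Box v\ge|A|^2v\ge0$
in the viscosity sense. By the strong maximum principle,
$\mu=\beta H$ in a backward neighborhood of $(0,0)$.

Now apply (4.1) there with $f=\beta H$. We get $w_i=0$ for all $i$,
and then $\nabla H=0$. So on $F'_0$ near the origin, the largest inner
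balls have the constant radius $1/\beta$, and each touches $F'_0$ at
two antipodal points. By convexity, $U'_0$ lies in a slab of width
$2/\beta$ orthogonal to $\nu(0,0)$. The centers $z=x-\nu/\beta$ must
then lie on the middle hyperplane of this slab. By (4.2),
$\nabla_iz=c_ie_i$ with $c_i>0$, so every $e_i$ is orthogonal to
$\nu(0,0)$. Thus $F'_0$ is flat near the origin, contrary to
$H(0,0)=1$.
\end{pf}

The use of the strong maximum principle for $\mu/H$ follows
\cite{HK2}, and the use of the gradient term in the equality case
follows \cite{AL}. The slab argument replaces the classification of
asymptotic shrinkers, on which \cite{HK2} relies.

\medskip
\begin{pf}[Proof of Corollary 1.1]
Otherwise there are points $p_k$ with $H(p_k)\to\infty$, and points
$q_k\in Q_{R/H(p_k)}(p_k)$ such that $H(q_k)/H(p_k)$ tends to $0$ or
to $\infty$. By Theorem 1.1, applied to the normalized sequence at
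$p_k$, these ratios sub-converge to the mean curvature of a normalized
limit flow at a point of $\overline Q_R$. This number is finite, and
it is positive by Theorem 1.3.
\end{pf}

\end{document}
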